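\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{An explicit formula for the constant in Ahlfors' second fundamental theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a set of $q\ge3$ points on the unit Riemann sphere, with least mutual distance $\delta$. Let $H_0$ be the smallest constant for which Ahlfors' inequality
\[
(q-2)A(\Sigma)\le4\pi\overline n(\Sigma)+H_0L(\partial\Sigma)
\]
holds for all simply connected covering surfaces. G.~Y.~Zhang expressed $H_0$ as a maximum over a family of model surfaces.

Our first main result is the formula $H_0=(q-2)\tan\rho_0$, where $\rho_0$ is determined by the cycle sums of a $q\times q$ matrix of elementary functions. Our second main result is that the same constant is sharp for surfaces of every genus with any number of boundary curves. Our third main result is that extremal surfaces of boundary length at most $L$ exist for every $L>0$.

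Our fourth main result identifies the supremum of $\delta H_0$, for each $q$, with a packing constant of the Euclidean plane. It follows that the best constant in Dufresnoy's estimate is $8\pi/3$ instead of $6\pi$, and that the supremum grows like $\sqrt{8\pi q/\sqrt3}$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be the unit sphere, identified with $\overline{\mathbb C}$. Spherical distance, length and area are denoted by $d$, $L$ and $A$. We fix a set $E\subset S$ of $q\ge3$ points and put
\[
\lambda=q-2,\qquad \delta=\delta(E)=\min\{d(a,b):a,b\in E,\ a\ne b\}.
\]

\begin{definition}
A covering surface $\Sigma=(f,M)$ consists of a compact connected oriented surface $M$ with nonempty boundary and a map $f:M\to S$ that extends to an orientation-preserving, continuous, open, finite-to-one map of a larger open surface. Area and boundary length are counted with multiplicity, and the length is assumed finite. We write $\chi(\Sigma)$ for the Euler characteristic of $M$ and $\overline n(\Sigma)$ for the number of interior points of $M$ mapped into $E$. The class of surfaces for which $M$ is a disk is $\mathbf F$.
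\end{definition}

Following \cite{Z2}, put $R(\Sigma)=\lambda A(\Sigma)-4\pi\overline n(\Sigma)$ and
\[
H_0=\sup_{\Sigma\in\mathbf F}\frac{R(\Sigma)}{L(\partial\Sigma)},\qquad
H_L=\sup_{\Sigma\in\mathbf F,\ L(\partial\Sigma)\le L}\frac{R(\Sigma)}{L(\partial\Sigma)}.
\]

\noindent\textbf{Theorem A} (Ahlfors \cite{Ah}). \emph{$H_0<\infty$.}\smallskip

\noindent\textbf{Theorem B} (Dufresnoy \cite{Du}). \emph{$H_0\le6\pi(q-2)/\delta$.}\smallskip

Zhang \cite{Z1} found the sharp constant $4.034\ldots$ for surfaces omitting $0,1,\infty$. He later treated general $E$, using the reductions in \cite{CLZ,LCZ}, which continue \cite{SZ}.\smallskip

\noindent\textbf{Theorem C} (Zhang \cite{Z2}). \emph{(a) If $H_L$ is continuous at $L$, then $H_L$ is attained. (b) $H_0$ is the maximum of $(R(\Sigma)+4\pi)/L(\partial\Sigma)$ over a certain family $\mathcal S_0\subset\mathbf F$. Its members have bounded degree and are bounded by circular arcs of one curvature joining points of $E$.}\smallskip

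Theorem C leaves an optimization over surfaces to be carried out. It concerns only disks, it excludes countably many $L$, and it does not say how large $H_0$ can be. We settle these four points. Our proofs do not use Theorems A--C.

\begin{definition}\label{defW}
An \emph{arc} is an oriented simple circular arc joining two distinct points of $E$. It is an \emph{edge} if it contains no further point of $E$. A \emph{chain} is a closed curve made of finitely many edges.

Let $C$ be an arc from $a$ to $b$ and let $c\in E\setminus\{a,b\}$. Let $\psi_c(C)\in(0,2\pi]$ be the anticlockwise angle at $a$ from $C$ to the circular arc running from $a$ through $c$ to $b$. Thus
\[
\psi_c(C)=\arg\frac{(c-a)(z-b)}{(c-b)(z-a)}\qquad(z\in C\setminus\{a,b\}).
\]
With $k$ the geodesic curvature, positive for left turns, put
\[
W(C)=2\pi+2\sum_{c\ne a,b}(\psi_c(C)-\pi)-\lambda\int_Ck\,ds.
\]
The weight $W$ of a chain is the sum of the weights of its edges.
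\end{definition}

For $0<\rho<\pi/2$ and $0<d(a,b)<2\rho$, let $C_{ab}(\rho)$ be the minor arc of spherical radius $\rho$ that runs from $a$ to $b$ and turns left. Put
\begin{equation}\label{g}
g_{ab}(\rho)=\pi+\sum_{c\ne a,b}\bigl(\psi_c(C_{ab}(\rho))-\pi\bigr)-\frac{q-2}{\cos\rho}\arcsin\frac{\sin\frac12d(a,b)}{\sin\rho}.
\end{equation}
For all other pairs put $g_{ab}(\rho)=-\infty$. Our first main result is the following.

\begin{theorem}\label{T1}
There is a largest $\rho_0\in(0,\pi/2)$ such that
\[
g_{a_1a_2}(\rho_0)+g_{a_2a_3}(\rho_0)+\dots+g_{a_va_1}(\rho_0)\ge0
\]
for some distinct points $a_1,\dots,a_v\in E$, and
\[
H_0=(q-2)\tan\rho_0 .
\]
For a given $h>0$, whether $h\ge H_0$ can be decided with $O(q^4)$ arithmetic operations, comparisons and evaluations of elementary functions.
\end{theorem}

For $E=\{0,1,\infty\}$, the cycle $0,1$ has sum zero when
\[
\pi+\arcsin\cot\rho=\frac1{\cos\rho}\arcsin\frac1{\sqrt2\sin\rho}.
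\]
This gives $\tan\rho=4.034\ldots$, the constant of \cite{Z1}.

Our second main result removes the hypothesis of simple connectivity.

\begin{theorem}\label{T2}
Every covering surface satisfies
\[
(q-2)A(\Sigma)\le4\pi\max\{0,\overline n(\Sigma)-\chi(\Sigma)\}+H_0L(\partial\Sigma).
\]
For no topological type of $M$ can $H_0$ be replaced by a smaller constant.
\end{theorem}

The inequality for disks is contained in \cite{LSZ}. Our third main result removes the exceptional set in Theorem C(a).

\begin{theorem}\label{T3}
For every $L>0$ the supremum $H_L$ is attained, and among the extremal surfaces there is one of least perimeter. The boundary of every extremal surface consists of circular arcs of one curvature, with corners only over $E$.
\end{theorem}

Let $p_m$ be the least perimeter of the convex hull of $m$ points of the Euclidean plane with mutual distances at least $1$. The perimeter of a segment is twice its length. Put
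\[
\kappa_q=4\pi\max_{2\le m\le q}\frac{m-1}{p_m}.
\]
Our fourth main result is the sharp form of Theorem B.

\begin{theorem}\label{T4}
For every $q\ge3$,
\[
\sup_{\#E=q}\delta(E)H_0(E)=\kappa_q .
\]
\end{theorem}

We know no closed expression for $p_m$ for general $m$, but the following consequences are explicit.

\begin{corollary}\label{C5}
(i) $H_0\le\frac{8\pi}{3}(q-2)/\delta$, and $8\pi/3$ cannot be lowered.

(ii) $\delta H_0\le\pi+\sqrt{\pi^2+8\pi(q-1)/\sqrt3}$, and $\kappa_q=\sqrt{8\pi q/\sqrt3}+O(1)$.
\end{corollary}

Our method is to bound $R(\Sigma)$ by a functional of the boundary alone, and then to maximize over closed curves, where compactness is immediate. The bound is the ideal triangle argument familiar from the Milnor--Wood inequality and from straightening \cite{Wo,Th}. The role of the extra $4\pi$, and the sewing of triangles and lunes in Section \ref{sew}, come from \cite{LSZ,Z2}. Exchanging two minimizers at a crossing (Section \ref{jordan}) is a classical device of Morse, and cutting and sewing polyhedral metrics (Section \ref{last}) goes back to Alexandrov.

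\section{A functional on closed curves}

Let $X=S\setminus E$, with universal covering by the hyperbolic plane $\mathbb H$. Let $\sigma$ and $\tau$ be the spherical and hyperbolic area forms. Near each $a\in E$ take a coordinate $z$ in which the hyperbolic metric is $|dz|/(|z|\log(1/|z|))$. Take also a smooth primitive $\nu_a$ of $\sigma$ that vanishes at $a$.

Both $\lambda\sigma$ and $2\tau$ have total mass $4\pi\lambda$. Hence there is a $1$-form $\eta$ on $X$ with
\[
d\eta=\lambda\sigma-2\tau,\qquad
\eta=\lambda\nu_a-\frac{2\,d\arg z}{\log(1/|z|)}\quad\text{near each }a\in E.
\]
Let $N_\varepsilon$ be the union of the $q$ disks $|z|<\varepsilon$. For small $\varepsilon$, the components of its preimage in $\mathbb H$ are horodisks. Their base points in $\partial\mathbb H$ are the \emph{cusps}.

Let $\alpha$ be a compact rectifiable path in $\mathbb H$ from $y$ to $y'$, and let $\xi,\xi'\in\partial\mathbb H$ be two \emph{labels}. Close up $\alpha$ by the geodesics $y'\xi'$, $\xi'\xi$ and $\xi y$. Let $T$ be the signed hyperbolic area enclosed, that is, the integral of the winding number. Define
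\[
I(\xi,\alpha,\xi')=\int_\alpha\eta+2T,\qquad
\Phi(\xi,\alpha,\xi')=I(\xi,\alpha,\xi')+\begin{cases}2\pi,&\xi\ne\xi',\\0,&\xi=\xi'.\end{cases}
\]
Write $T(\xi,\zeta,\xi')\in\{0,\pm\pi\}$ for the signed area of an ideal triangle. Additivity of area and Stokes' formula give the following properties.

\begin{itemize}
\item[(a)] $I$ is invariant under covering transformations and changes sign under reversal. It is continuous under uniform convergence of paths of bounded length.
\item[(b)] For every label $\zeta$,
\[
I(\xi,\alpha_1+\alpha_2,\xi')=I(\xi,\alpha_1,\zeta)+I(\zeta,\alpha_2,\xi')+2T(\xi,\zeta,\xi').
\]
\item[(c)] If $\alpha$ is closed, $I(\xi,\alpha,\xi)$ is $\lambda$ times the signed $\sigma$-area it encloses in $\mathbb H$.
\item[(d)] If $\alpha$ lies over $N_\varepsilon$, in the horodisk at a cusp $\xi$ over $a$, then $I(\xi,\alpha,\xi)=\lambda\int_\alpha\nu_a=O(\varepsilon L(\alpha))$.
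\end{itemize}

By (b), cutting a path never decreases $\Phi$:
\begin{equation}\label{cut}
\Phi(\xi,\alpha_1+\alpha_2,\xi')\le\Phi(\xi,\alpha_1,\zeta)+\Phi(\zeta,\alpha_2,\xi').
\end{equation}
If $\xi=\xi'\ne\zeta$, the two sides differ by exactly $4\pi$.

From now on a \emph{curve} is a closed rectifiable curve on $S$. Suppose first that a curve $\gamma$ avoids $E$. Lift one period to a path $\alpha$ from $y$ to $Gy$, where $G$ is a covering transformation. Then $G$ fixes some $\xi\in\partial\mathbb H$, and we put $\Phi(\gamma)=I(\xi,\alpha,\xi)$.

Apply (b) to cut off the constant paths at the two ends of $\alpha$, with labels $\zeta$ and $G\zeta$. Their contributions cancel by (a), so
\begin{equation}\label{cutclosed}
\Phi(\gamma)=I(\zeta,\alpha,G\zeta)+2T(\xi,\zeta,G\zeta)\le\Phi(\zeta,\alpha,G\zeta).
\end{equation}
In particular $\Phi(\gamma)$ does not depend on the choice of $\xi$. By (a) and (b), it does not depend on the initial point either.

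Suppose next that $\gamma$ meets $E$. Its \emph{excursions} are its maximal open subarcs in $X$. An excursion $e$ lifts to a path from a cusp $\xi$ to a cusp $\xi'$, and is called \emph{essential} if $\xi\ne\xi'$. Define $I(e)$ and $\Phi(e)$ as limits over compact subarcs labelled $\xi,\xi'$, and put $\Phi(\gamma)=\sum_e\Phi(e)$. The limits exist and the sum converges absolutely, by (b) and (d).

Call $\gamma$ \emph{trivial} if it is contractible in $X$, or if it meets $E$ and has no essential excursion. Put
\[
\Psi(\gamma)=\begin{cases}\Phi(\gamma),&\gamma\text{ trivial},\\ \Phi(\gamma)-4\pi,&\text{otherwise}.\end{cases}
\]
Properties (b)--(d) also give:
\begin{itemize}
\item[(e)] Under a deformation that fixes the points of $\gamma$ lying on $E$ and creates no new ones, $\Phi$ and $\Psi$ change by $\lambda$ times the signed area swept. Motion to the right counts as positive.
\end{itemize}

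\begin{lemma}\label{usc}
If $\gamma_n\to\gamma$ uniformly and the lengths are bounded, then $\limsup\Phi(\gamma_n)\le\Phi(\gamma)$ and $\limsup\Psi(\gamma_n)\le\Psi(\gamma)$.
\end{lemma}

\begin{proof}
If $\gamma$ avoids $E$, use (a). If $\gamma$ is a point of $E$, use (d). Otherwise fix a small $\varepsilon$. Only finitely many excursions of $\gamma$ leave $N_\varepsilon$. In each of them choose a compact parameter interval $J_i$, so that $\gamma$ maps the closure of the complement of $\bigcup J_i$ into $N_\varepsilon$.

For large $n$ the curve $\gamma_n$ has the same property, and $\gamma_n(J_i)\subset X$. Cut $\gamma_n$ at the ends of the $J_i$, labelling each cut by the cusp of the horodisk that contains it. By \eqref{cut}, \eqref{cutclosed}, (a) and (d),
\[
\Phi(\gamma_n)\le\sum_i\Phi(\xi_i,\gamma_n|_{J_i},\xi_i')+O(\varepsilon)=\Phi(\gamma)+O(\varepsilon)+o(1).
\]
This proves the first assertion.

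For the second, we need only consider the case where $\gamma$ is nontrivial and $\gamma_n$ is trivial. Then $\xi_i\ne\xi_i'$ for some $i$, while the excursion or closed lift of $\gamma_n$ containing $J_i$ has equal labels at its ends. One of $\xi_i,\xi_i'$ differs from that label. Making this cut first improves the estimate by $4\pi$.
\end{proof}

\begin{lemma}\label{surf}
(i) If $\overline n(\Sigma)\ge\chi(\Sigma)$, then $R(\Sigma)+4\pi\chi(\Sigma)\le\sum_i\Phi(\gamma_i)$, where the $\gamma_i$ are the boundary curves of $\Sigma$.

(ii) If $\Sigma\in\mathbf F$, then $R(\Sigma)\le\Psi(\partial\Sigma)$.
\end{lemma}

\begin{proof}
The finitely many boundary points over $E$ can be removed by cross-cuts lying over small circles. By Lemma \ref{usc}, we may therefore assume that $\partial\Sigma$ avoids $E$. If $M$ is a disk and $\overline n=0$, then $R(\Sigma)=\Psi(\partial\Sigma)$ by (c). The remaining case of (ii) follows from (i).

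To prove (i), remove small disks about the interior points over $E$. By (d), $\Phi$ tends to zero on the new boundary curves as the disks shrink. The remaining surface $M'$ has Euler characteristic $\chi'=\chi-\overline n\le0$.

Cut $M'$ into a disk $P$ along $s=1-\chi'$ disjoint cross-cuts with rectifiable images, and lift $f|_P$ to $\mathbb H$. Label each boundary line of the universal cover of $M'$, equivariantly, by a fixed point of the corresponding covering transformation of $\mathbb H$. The boundary of $P$ then consists of $2s$ labelled boundary arcs alternating with $2s$ cuts. Give each cut the labels of its two neighbours.

By (b) and (c), $\lambda A(f,P)$ is the sum of $I$ over these $4s$ sides, plus twice the signed area of $2s-2$ ideal triangles. The two copies of each cut cancel by (a). The arcs of each boundary curve add up to its value of $\Phi$. The triangles contribute at most $2\pi(2s-2)=-4\pi\chi'$. Letting the removed disks shrink gives (i).
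\end{proof}

\section{Sewing a surface with given boundary}\label{sew}

In polar coordinates $(s,\varphi)$ about $c\in E$, let $\omega_c=-(1+\cos s)\,d\varphi$. This form is smooth on $S\setminus\{c\}$, and $d\omega_c=\sigma$. If $c$ is sent to infinity by stereographic projection, the Euclidean curvature element of a path is $k\,ds+\omega_c$. Hence, for an arc $C$,
\begin{equation}\label{om}
\int_C(k\,ds+\omega_c)=\begin{cases}2(\psi_c(C)-\pi),&c\notin C,\\0,&c\text{ an endpoint of }C.\end{cases}
\end{equation}
Summing over $c$, and writing $\omega=\sum_c\omega_c$, we get
\begin{equation}\label{Wint}
W(C)=2\pi+\int_C(\omega+2k\,ds)\qquad\text{for every edge }C.
\end{equation}

If an arc $C$ has $j$ interior points in $E$, then \eqref{om} gives
\[
W(C)=2\pi(j+1)+\sum_{c\notin C}\int_C\omega_c-j\int_Ck\,ds.
\]
For each of its $j+1$ edges $C_i$, the other $j$ points of $C\cap E$ have $\psi_c(C_i)=\pi$. It follows that $W(C)=\sum W(C_i)$. Thus $W$ is additive under subdivision of arcs into edges.

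\begin{lemma}\label{GB}
Suppose that $\Sigma\in\mathbf F$ is bounded by a chain $\Gamma$, and that $f$ is locally injective off $f^{-1}(E)$. Then $R(\Sigma)+4\pi=W(\Gamma)$.
\end{lemma}

\begin{proof}
Remove small disks and sectors about the points over $E$, leaving a surface $M'$. The Stokes and Gauss--Bonnet formulas give
\[
\int_{\partial M'}(\omega+2k\,ds)+2\sum(\text{exterior angles})=\lambda A(f,M')+4\pi(1-\overline n).
\]
The integrals over the small circular arcs tend to zero. Each vertex of $\Gamma$ produces two exterior angles tending to $\pi/2$. Now use \eqref{Wint}.
\end{proof}

\begin{lemma}\label{real}
Every chain $\Gamma$ bounds a surface as in Lemma \ref{GB}. Moreover $\Phi(\Gamma)=W(\Gamma)$, so this surface has $R=\Psi(\Gamma)$.
\end{lemma}

\begin{proof}
We construct the surface for any closed sequence of $v\ge2$ arcs, by induction on $v$.

For $v=2$, take the lune swept out when the first arc is turned to the left about its endpoints, through an angle in $(0,2\pi]$, until it reaches the second. For $v=3$, take the disk whose oriented boundary passes through the three vertices in order, and sew such a lune to each of its three boundary arcs.

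Let $v\ge4$, with vertices $a_1,\dots,a_v$. If $a_j\ne a_{j+2}$ for some $j$, split off a triangle by an arc joining these two points, and use induction. Otherwise the vertices alternate between two points. In that case sew $v$ triangles around a common interior vertex lying over a third point of $E$. In all cases branching occurs only over $E$.

Every edge is an essential excursion. Lemmas \ref{surf}(ii) and \ref{GB} therefore give $W(\Gamma)\le\Phi(\Gamma)$, and likewise $W(-\Gamma)\le\Phi(-\Gamma)$. If $\Gamma$ has $v$ edges, then
\[
W(\Gamma)+W(-\Gamma)=4\pi v=\Phi(\Gamma)+\Phi(-\Gamma).
\]
So equality holds in both.
\end{proof}

\section{Extremal curves and the proof of Theorem \ref{T3}}

\begin{lemma}\label{reg}
Let a nonconstant curve $\gamma$ maximize $\Phi$, or $\Psi$, among curves of no greater length. Then in $X$ it is smooth, and has one and the same geodesic curvature everywhere.
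\end{lemma}

\begin{proof}
Parametrize $\gamma$ by length, and consider variations supported away from $\gamma^{-1}(E)$. By (e), this is Dido's problem. If the first variation of length vanishes identically, then $\gamma$ is geodesic in $X$.

Otherwise the multiplier rule shows that the first variation of area is a constant multiple of that of length. The multiple is nonzero, since the first variation of area does not vanish identically. Thus $\gamma$ is a weak, hence smooth, solution of the equation of constant geodesic curvature.
\end{proof}

Call a circle of radius $r$ \emph{free} if it passes through some $a\in E$, all other points of $E$ are at distance greater than $2r$ from $a$, and its smaller disk lies on its left. This disk $B$ is a surface with $R(B)=\lambda A(B)=\Psi(\partial B)$.

\begin{lemma}\label{max}
For every $\ell>0$, the maximum of $\Psi$ over curves of length at most $\ell$ is attained by a chain or by a free circle.
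\end{lemma}

\begin{proof}
A maximizer exists by the Arzel\`a--Ascoli theorem and Lemma \ref{usc}. The maximum is positive, as small free circles show.

If a maximizer avoids $E$, it is a circle, possibly traversed several times. Move it by rotations of $S$ until it first meets $E$. By (e), $\Psi$ is constant during the motion, and by Lemma \ref{usc} the limit is a maximizer. So we may assume that our maximizer $\gamma$ meets $E$.

By Lemma \ref{reg}, each excursion is an edge or a \emph{loop}, meaning a full circle through exactly one point of $E$. There are at most $\ell/\delta$ edges. Choose $\gamma$ with as many edges as possible.

Rotate a loop about its point $a\in E$. If it met another point of $E$, the first contact would give a maximizer with more edges. Hence it never does, and the loop is a free circle up to orientation. It is inessential, and maximality forces its smaller disk to lie on its left.

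Suppose that $\gamma$ has a loop at $a$ and also some other excursion. Then some other excursion $e$ has an end at $a$. Delete the loop. At a point of $e$ near $a$, insert a congruent circle that is transversal to $e$ and whose closed disk avoids $E$. This changes neither $L$ nor $\Psi$, but it creates a corner in $X$, contrary to Lemma \ref{reg}. So $\gamma$ is a chain or a single free circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $H'_L>0$ be the supremum of $\Psi(\gamma)/L(\gamma)$ over curves with $0<L(\gamma)\le L$. Chains have length at least $2\delta$. So Lemma \ref{max} gives $\Psi(\gamma)\le O(L(\gamma)^2)$ for short curves, and the lengths in a maximizing sequence stay away from zero.

By Lemma \ref{usc} and the lower semicontinuity of length, $H_L'$ is attained. For the same reason there is a shortest curve attaining it. By Lemma \ref{max}, we may take this curve to be a chain or a free circle. It then bounds a surface with $R=\Psi$, by Lemma \ref{real} in the case of a chain.

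Lemma \ref{surf}(ii) now shows that $H_L=H_L'$, and that this surface is extremal with least perimeter. It also shows that the boundary of any extremal surface maximizes $\Psi$ among curves of no greater length. Lemma \ref{reg} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{lemma}\label{key}
$H_0$ is the maximum of $W(\Gamma)/L(\Gamma)$ over all chains, and it is attained by a chain with distinct vertices. Every curve satisfies $\Phi(\gamma)\le H_0L(\gamma)$.
\end{lemma}

\begin{proof}
Let $H^*$ be the supremum of $W/L$ over chains. Every chain splits into chains with distinct vertices, and one of these has at least the same ratio. There are finitely many sequences of distinct vertices. The arcs joining two given points form a compact family, on which $W$ is upper semicontinuous and $L$ is continuous. So $H^*$ is attained by a closed sequence of arcs. Subdividing it into edges and splitting again gives a maximizing chain with distinct vertices.

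Consider a free circle of radius $r$ through $a$, and let $b$ be a point of $E\setminus\{a\}$ nearest to $a$. The disk with diameter $ab$ contains no point of $E$ in its interior. By Lemma \ref{GB}, its boundary is a chain with
\[
W/L>\lambda\tan\tfrac14d(a,b)>\lambda\tan\tfrac12r.
\]
The last quantity is $\Psi/L$ for the free circle.

Lemmas \ref{max} and \ref{real} therefore give $\Psi\le H^*L$ for all curves. Hence $H_0\le H^*$ by Lemma \ref{surf}(ii). For the $N$-fold curve $N\gamma$ we get
\[
N\Phi(\gamma)-4\pi\le\Psi(N\gamma)\le NH^*L(\gamma).
\]
Letting $N\to\infty$ gives $\Phi\le H^*L$.

Finally, let $\Gamma$ attain $H^*$. By Lemmas \ref{GB} and \ref{real}, $N\Gamma$ bounds a surface $\Sigma_N$ with $R(\Sigma_N)=H^*L(\partial\Sigma_N)-4\pi$. Hence $H_0\ge H^*$.
\end{proof}

A chain with distinct vertices and $W=H_0L$ will be called \emph{critical}.

\begin{proof}[Proof of Theorem \ref{T2}]
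If $\overline n\ge\chi$, combine Lemmas \ref{surf}(i) and \ref{key}. Otherwise $M$ is a disk and $\overline n=0$, and the inequality follows from the definition of $H_0$.

For sharpness, modify $\Sigma_N$ by cutting out small holes, and by cross-gluing pairs of sheets along short slits to form handles. Any prescribed topological type is obtained in this way, and $R$ and $L$ change only by $O(1)$ as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $h=\lambda\tan\rho>0$ and distinct $a,b\in E$. Suppose first that $d(a,b)<\pi$. Parametrize the arcs from $a$ to $b$ by the angle $t$ through which they are turned to the right of the geodesic segment. Their curvature is $k=\sin t\cot\frac12d(a,b)$.

As long as the arc is an edge, the Gauss--Bonnet formula and the first variation of length give
\[
d(W-hL)=(\lambda-hk)\,dA,
\]
where $dA/dt>0$ is the rate at which area is swept. At a local maximum, $\lambda-hk$ must change from positive to negative. This forces $k=\cot\rho$ and $0<t<\pi/2$. If $d(a,b)=\pi$, then $k=0$ throughout and no edge is a local maximum.

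Thus \emph{an edge that locally maximizes $W-hL$ must be $C_{ab}(\rho)$}. This arc has length $2\sin\rho\arcsin(\sin\frac12d(a,b)/\sin\rho)$, and so
\[
W(C_{ab}(\rho))-hL(C_{ab}(\rho))=2g_{ab}(\rho).
\]

Define $\rho_0$ by $H_0=\lambda\tan\rho_0$. By Lemma \ref{key}, each edge of a critical chain locally maximizes $W-H_0L$. It is therefore of the form $C_{ab}(\rho_0)$, and the chain gives a cycle with sum zero. If $\rho>\rho_0$, every closed sequence of arcs has $W\le H_0L<hL$, so all cycle sums are negative. This proves the formula.

For the last assertion, note that the maximum of $W-hL$ over arcs from $a$ to $b$ is attained at $C_{ab}(\rho)$, or at one of the at most $q-2$ arcs through a third point of $E$. All these maxima are found in $O(q^4)$ steps. By Lemma \ref{key}, $h\ge H_0$ exactly when the resulting weighted graph has no positive cycle. The Bellman--Ford algorithm tests this in $O(q^3)$ steps.
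\end{proof}

\section{Simplicity of critical chains when $\delta H_0>\kappa_q$}\label{jordan}

In this section we assume, with a view to a contradiction, that
\begin{equation}\label{ass}
h:=H_0>\kappa_q/\delta .
\end{equation}
Let $\Gamma$ be a critical chain. Its edges are minor arcs of radius $\rho=\rho_0$ and curvature $k=\lambda/h$, so $\delta<2\rho$. Put $V=\Phi-hL$. Then $V\le0$ on all curves, and $V(\Gamma)=0$.

A minor arc of radius $\rho$ with chord length $t$ meets its chord at the angle
\[
\theta(t)=\arcsin(k\tan\tfrac t2).
\]
Let $\phi(t)$ be the length of the arc minus $k$ times the area between arc and chord. That area equals $2\theta$ minus $k$ times the length. Differentiating the formula for the length gives $\phi'=\cos\theta$, and $\phi(0)=0$.

\begin{lemma}\label{num}
We have $\theta(\delta)<0.78$. If $\ell,r_1,r_2\ge0$ and $\ell+r_1+r_2=\delta$, then
\begin{equation}\label{K}
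\phi(\ell)+\sum_{i=1}^2\bigl[r_i-(\theta(\ell)+\theta(r_i))\sin r_i\bigr]>\frac{2\pi}h .
\end{equation}
\end{lemma}

\begin{proof}
Subsets of the triangular lattice give
\[
p_3\le3,\quad p_4\le4,\quad p_5\le5,\quad p_6\le4+\sqrt3,\quad p_7\le6,\quad p_{10}\le8,\quad p_{12}\le9.
\]
For the last three take rows of $2,3,2$, of $3,4,3$ and of $2,3,4,3$ points. For $p_6$ delete an outer point from the first of these.

We also have three bounds on $\delta$.
\begin{itemize}
\item $\cos\delta\ge-1/(q-1)$, because $|\sum_{a\in E}a|^2\ge0$ in $\mathbb R^3$.
\item $\delta\le\pi/2$ for $q\ge5$, because five vectors in $\mathbb R^3$ cannot have pairwise negative inner products.
\item $\cos\frac\delta2\ge1-2/q$, because the disks of radius $\delta/2$ about $E$ are disjoint.
\end{itemize}
The last bound shows that $\beta:=\lambda(1-\cos\delta)\le8(q-1)(q-2)/q^2$. These facts yield the following table.
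\[
\begin{array}{c|ccccccc}
q&3&4&5&6&7,8,9&10,11&\ge12\\\hline
\beta\le&1.5&2.67&3&4&5.54&5.96&8\\
\delta/\sin\delta\le&2.42&2.03&1.571&1.571&1.571&1.571&1.28\\
\kappa_q\ge&8.37&9.42&10.05&10.96&12.56&14.13&15.35
\end{array}
\]
In every column $\beta\delta/(\kappa_q\sin\delta)<0.7$ and $1.11\beta<\kappa_q-2\pi$.

By \eqref{ass}, $\sin\theta(\delta)=\beta/(h\sin\delta)<0.7$. Hence $\theta(\delta)<0.78$ and $\theta(\delta)<1.11\sin\theta(\delta)$. Consequently
\begin{equation}\label{N}
h\,\theta(\delta)\sin\delta<1.11\beta<h\delta-2\pi .
\end{equation}

Put $c_0=\theta(\delta)/\tan\frac\delta2$. Since $(\arcsin x)/x$ increases, $\theta(t)\le c_0\tan\frac t2$ for $t\le\delta$. Using $|r_1-r_2|\le\delta-\ell$, we obtain
\begin{align*}
\sum_i(\theta(\ell)+\theta(r_i))\sin r_i
&\le c_0\sum_i\Bigl(1-\frac{\cos(r_i+\ell/2)}{\cos(\ell/2)}\Bigr)\\
&\le c_0\Bigl(2-\frac{2\cos(\delta/2)\cos((\delta-\ell)/2)}{\cos(\ell/2)}\Bigr)\\
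&=\theta(\delta)\sin\delta-c_0\sin\delta\tan\tfrac\ell2 .
\end{align*}
Since $\delta\le2\pi/3$, we have $\theta(\delta)<0.78<2(\sin\delta)/\delta$. Therefore
\[
\ell-\phi(\ell)\le\tfrac12\ell\,\theta(\ell)^2\le\tfrac12\delta\,\theta(\delta)\,c_0\tan\tfrac\ell2\le c_0\sin\delta\tan\tfrac\ell2 .
\]
The left side of \eqref{K} is thus at least $\delta-\theta(\delta)\sin\delta$. Now apply \eqref{N}.
\end{proof}

\begin{lemma}\label{simple}
$\Gamma$ is a Jordan curve with at least three vertices.
\end{lemma}

\begin{proof}
If $\Gamma$ had two vertices, it would bound a lens with chord length $t\ge\delta$. Lemma \ref{GB} and \eqref{K} with $\ell=\delta$ would give $V(\Gamma)\le4\pi-2h\phi(t)<0$, which is false.

Suppose that two edges $e_1,e_2$ have a common interior point $x$. They lie on different circles, since overlapping edges on one oriented circle coincide. Split $\Gamma$ at $x$ into two curves $\Gamma'$ and $\Gamma''$. The first contains the excursion $e'$ that follows $e_1$ up to $x$ and then $e_2$. The second contains the excursion $e''$ that follows $e_2$ up to $x$ and then $e_1$.

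Lift $e_1$ and $e_2$ through the same point over $x$, to paths from $\xi_1$ to $\xi_2$ and from $\xi_3$ to $\xi_4$. Cut all four excursions at $x$, with label $\xi_1$. By (b),
\begin{equation}\label{swap}
I(e_1)+I(e_2)-I(e')-I(e'')=2T(\xi_3,\xi_1,\xi_4)-2T(\xi_3,\xi_1,\xi_2).
\end{equation}

\emph{Case 1. The lifts cross transversally and have no other common point or cusp.} Then $\xi_1,\xi_2$ separate $\xi_3,\xi_4$, so \eqref{swap} vanishes. Hence $V(\Gamma')+V(\Gamma'')=0$, and both terms are zero. So $\Gamma'$ maximizes $\Phi$ among curves of no greater length. It has a corner at $x$, contrary to Lemma \ref{reg}.

\emph{Case 2. The edges are tangent at $x$, or the lifts meet again, possibly at a cusp, over a point $y\ne x$.} In the tangent case put $y=x$. Let $\ell=d(x,y)$.

The edges are minor arcs of equal radius turning left. So between $x$ and $y$ they run in opposite directions and bound a lens $\Lambda$ on their left, which is a point if $y=x$. Name the edges so that $e_1$ runs from $x$ to $y$.

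Two distinct circles have at most two common points. Hence $\xi_1\ne\xi_4$, and $\xi_2=\xi_3$ only if $y$ is a vertex. In that event the last term of \eqref{swap} is zero and $e''$ is inessential. In either event,
\[
V(\Gamma')+V(\Gamma'')\ge-4\pi .
\]

The loop $\partial\Lambda$ is part of $e''$, and its lift closes up. The initial point of $e_1$ lies outside $\overline\Lambda$, so $\overline\Lambda$ contains no point of $E$ except possibly $y$. Deleting this loop from $\Gamma''$ raises $V$ by
\[
hL(\partial\Lambda)-\lambda A(\Lambda)=2h\phi(\ell).
\]
If $\ell\ge\delta$, the sum of the two values of $V$ is now positive by \eqref{K}, which is impossible. So $\ell<\delta$.

Use polar coordinates $(s,\varphi)$ about $x$, with $\varphi=0$ pointing away from $y$, or along $e_2$ in the tangent case. The two branches of $e'$ are $\varphi=\pm(\theta(\ell)+\theta(s))$. The horn $|\varphi|\le\theta(\ell)+\theta(s)$ between them lies to the right of $e'$.

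Let $a_x$ be a point of $E$ in this horn nearest to $x$, and put $r_x=d(x,a_x)$. Both branches reach distance $r_x$, because their endpoints are in $E$. For $r<r_x$, replace the parts of the branches in $s\le r$ by the arc $s=r$ of the horn. By (e), this raises $V(\Gamma')$ by at least
\[
2h\bigl[r-(\theta(\ell)+\theta(r))\sin r\bigr].
\]
Define $a_y$ and $r_y$, and modify $\Gamma''$, in the same way at $y$. If $y\in E$, put $a_y=y$ and $r_y=0$, and make no modification.

We claim that $r_x+\ell+r_y\ge\delta$. Otherwise $d(a_x,a_y)<\delta$, so $a_x=a_y$. The relevant parts of the horns then satisfy $|\varphi|\le2\theta(\delta)<\pi/2$, and they point away from each other. This is impossible if $\ell=0$ or $y\in E$. In the remaining case the triangle $x,y,a_x$ has obtuse angles at $x$ and $y$. The cosine law then gives $r_x+r_y>\pi>\delta$. The claim follows.

Choose $r_1\le r_x$ and $r_2\le r_y$ with $\ell+r_1+r_2=\delta$. Perform the modifications with radii increasing to $r_1$ and $r_2$. By \eqref{K}, we obtain two curves whose values of $V$ have positive sum. This contradiction proves the lemma.
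\end{proof}

\section{Proof of Theorem \ref{T4} and Corollary \ref{C5}}\label{last}

We use Reshetnyak's majorization theorem \cite{Re}: \emph{for every closed rectifiable curve in a $\mathrm{CAT}(0)$ space, there are a compact convex plane set and a $1$-Lipschitz map of it into the space that carries its boundary onto the curve, preserving length.}

\begin{lemma}\label{flat}
Let $K\subset S$ be a closed Jordan domain bounded by finitely many circular arcs, with area $2\pi(1-\cos r)$, $0<r<\pi$. If $K$ contains $m\ge2$ points with mutual distances at least $\delta$, then
\[
p_m\delta\le L(\partial K)+2\pi(r-\sin r).
\]
\end{lemma}

\begin{proof}
By approximation we may assume that $K$ is a geodesic polygon. Triangulate it finely, with angles bounded away from zero. Replace each triangle by the Euclidean triangle with the same sides. The resulting polyhedral disk has the same perimeter as $K$, and is $(1+o(1))$-bi-Lipschitz to $K$ as the mesh tends to zero.

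In each triangle the three angles decrease, by a total equal to its spherical area. So each interior vertex $w$ has a small angle defect $\epsilon_w>0$. If $t_w$ is its distance to the boundary, then
\[
\sum_w\epsilon_wt_w\le\int_Kd(x,\partial K)\,\sigma+o(1).
\]

Join each $w$ to the boundary by a shortest path. These paths pass through no other interior vertex, and do not meet in the interior. Cut along each of them, and insert a Euclidean isosceles triangle with legs $t_w$ and angle $\epsilon_w$ at $w$.

The result is a flat disk $K'$, hence a $\mathrm{CAT}(0)$ space, of perimeter at most $L(\partial K)+\sum\epsilon_wt_w$. Collapse each inserted triangle onto its cut, preserving the distance to the apex. This is a $1$-Lipschitz map of $K'$ onto the polyhedral disk.

The map given by Reshetnyak's theorem for $\partial K'$ is onto $K'$, by degree. Taking preimages of the $m$ points, we find $m$ points at mutual distances at least $(1-o(1))\delta$ in a convex plane set of perimeter $L(\partial K')$. Hence
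\[
p_m\delta\le L(\partial K)+\int_Kd(x,\partial K)\,\sigma .
\]

The $t$-neighbourhood of $\{x\in K:d(x,\partial K)>t\}$ lies in $K$. By the spherical isoperimetric inequality, this set has area at most $2\pi(1-\cos(r-t))$ for $t<r$, and is empty for $t\ge r$. Integration in $t$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Suppose that a chain $\Gamma$ is a Jordan curve. Let $D$ be the open domain on its left, and let $K=S\setminus D$ contain $m$ points of $E$. Lemma \ref{GB} gives
\begin{equation}\label{WJ}
W(\Gamma)=\lambda A(D)-4\pi(q-m)+4\pi=4\pi(m-1)-\lambda A(K).
\end{equation}

\emph{Lower bound.} Take a plane configuration of $m$ points attaining $\kappa_q$. It is not collinear, since $\kappa_q>2\pi$. Scale it by $\varepsilon$, transfer it to $S$ by central projection, and add $q-m$ fixed points elsewhere. Apply \eqref{WJ} with $K$ the convex hull of the $m$ points. As $\varepsilon\to0$, Lemma \ref{key} gives $\delta H_0\ge\kappa_q-o(1)$.

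\emph{Upper bound.} Assume \eqref{ass}, and let $\Gamma$ be a critical chain, of length $L$. By Lemma \ref{simple}, it is a Jordan curve and $L\ge3\delta$. Thus \eqref{WJ} holds with $W(\Gamma)=hL$, and
\begin{equation}\label{big}
hL>\kappa_qL/\delta\ge3\kappa_q .
\end{equation}

Write $A(K)=2\pi(1-\cos r)$. By \eqref{ass} and Lemma \ref{flat},
\[
hL+\lambda A(K)=4\pi(m-1)<hp_m\delta\le hL+2\pi h(r-\sin r).
\]
So $\lambda(1-\cos r)<h(r-\sin r)$. Since $A(D)=2\pi(1+\cos r)$ and $L\ge2\pi\sin r$, it follows that
\begin{equation}\label{mu}
\lambda A(D)<\mu(r)\,hL,\qquad \mu(r)=\frac{(r-\sin r)(1+\cos r)}{(1-\cos r)\sin r}.
\end{equation}
With $t=\tan\frac r2$ one has $\mu=\int_0^12u\,t^{-1}\arctan(tu)\,du$. Hence $\mu$ decreases from $2/3$, and $\mu(\pi/2)=\pi/2-1<7/12$.

If $m<q$, then \eqref{WJ} gives $hL\le\lambda A(D)$, contrary to \eqref{mu}. Therefore $m=q$, and
\begin{equation}\label{end}
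hL=\lambda A(D)+4\pi,\qquad (1-\mu(r))\,hL<4\pi .
\end{equation}
We distinguish three cases.

\emph{Case $q=3$.} Here \eqref{end} gives $hL<8\pi\le3\kappa_3$, contrary to \eqref{big}.

\emph{Case $q\ge5$.} Here $hL>3\kappa_5\ge9.6\pi$. So \eqref{end} gives $\mu(r)>7/12$, whence $r<\pi/2$. By \eqref{mu}, \eqref{end} and $\lambda\ge3$,
\[
4\pi>\Bigl(\frac1{\mu(r)}-1\Bigr)\lambda A(D)\ge6\pi\Bigl(\frac{r(1-\cos r)}{r-\sin r}-2\Bigr).
\]
This says that $F(r)=8\sin r-5r-3r\cos r$ is negative. But $F(0)=F'(0)=0$ and $F(\pi/2)>0$. Also $F''=3r\cos r-2\sin r$ changes sign just once on $(0,\pi/2)$, from positive to negative. So $F>0$ on this interval, a contradiction.

\emph{Case $q=4$.} Here $\kappa_4\ge3\pi$, and \eqref{end} gives $hL<12\pi$. By \eqref{big}, $L<4\delta$. Thus $\Gamma$ has three edges, of lengths $x_j\delta$ with $1\le x_j<2$. The fourth point $c$ of $E$ lies in the interior of $K$, so $A(D)=\int_\Gamma\omega_c$.

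Parametrize an edge $C_j$ by length, and let $s$ be the distance to $c$. Then
\[
\int_{C_j}\omega_c\le\int\cot\frac s2\,\sqrt{1-\dot s^2}\le2\int\frac{\sqrt{1-\dot s^2}}{s}.
\]
The last integral is the angle swept about the origin by the unit-speed plane path with radial coordinate $s$ and nondecreasing argument. That path has length $x_j\delta<2\delta$, and its ends are at distance at least $\delta$ from the origin. So the angle is at most $2\arcsin(x_j/2)$. By convexity on $[1,2]$,
\[
\int_{C_j}\omega_c\le4\arcsin\frac{x_j}2\le\frac{4\pi}3x_j-\frac{2\pi}3 .
\]
Summing gives $hL=2A(D)+4\pi\le\frac{8\pi}3L/\delta$, contrary to \eqref{big}.

Thus \eqref{ass} is impossible, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C5}]
We have $p_2=2$, $p_3=3$, and $p_m\ge3$ for $m\ge3$. Hence $\kappa_3=8\pi/3$ and $\kappa_q\le\frac{4\pi}3(q-1)\le\frac{8\pi}3(q-2)$. This proves (i).

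Oler's inequality \cite{Ol} states that a compact convex plane set of area $A$ and perimeter $P$ contains at most $\frac2{\sqrt3}A+\frac12P+1$ points with mutual distances at least $1$. Since $A\le P^2/4\pi$, the number $y=4\pi(m-1)/p_m$ satisfies
\[
y^2\le\frac{8\pi(m-1)}{\sqrt3}+2\pi y.
\]
This gives the upper bound in (ii). A disk of radius $1+(\sqrt3q/2\pi)^{1/2}$ contains at least $q$ points of the unit triangular lattice, which gives $\kappa_q\ge\sqrt{8\pi q/\sqrt3}-O(1)$.
\end{proof}

\section{Notations and terminology}

\begin{itemize}
\item $\lambda,\delta,R,H_0,H_L,p_m,\kappa_q$: Section 1.
\item Arc, edge, chain, $\psi_c$, $W$: Definition \ref{defW}. The matrix $g_{ab}$: \eqref{g}.
\item Cusp, label, excursion, trivial curve, $I,\Phi,\Psi$: Section 2.
\item $\omega_c$: Section 3. Free circle: Section 4. Critical chain: Section 5.
\item $V,\theta,\phi$: Section 6.
\end{itemize}

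\end{document}
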